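\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Adm}{\mathfrak A}
\newcommand{\Can}{\mathfrak C}
\newcommand{\PP}{\mathcal P}
\newcommand{\FFF}{\operatorname{F}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\UF}{\underline{\operatorname{F}}}
\newcommand{\UFP}{\underline{\operatorname{FP}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mub}{\operatorname{mub}}

\title[Generalised Thompson groups]{Bredon finiteness properties of generalised Thompson groups, with and without least upper bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

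\begin{document}

\begin{abstract}
We study the groups $G_r(\Sigma)$, $T_r(\Sigma)$ and $F_r(\Sigma)$ which Mart\'inez-P\'erez and Nucinkis attach to a valid Cantor algebra. If the algebra is bounded, we show that they are always of type quasi-$\UF_\infty$. We then allow two expansions to have finitely many minimal upper bounds instead of one. The groups are still of type $\FFF_\infty$, and $T_r(\Sigma)$ is of type quasi-$\UF_\infty$ exactly when $F_r(\Sigma)$ is torsion-free. We also give a criterion for $T_r(\Sigma)$ which only requires upper bounds to exist, and examples showing that the conclusions do change at each of these steps.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Thompson's groups $F$, $T$ and $V$, and their relatives due to Higman \cite{higman}, Stein \cite{stein} and Brin \cite{brin}, act by automorphisms on free algebras in which an element can be split into several others. Mart\'inez-P\'erez and Nucinkis \cite{MN} treat all of these together. To a valid set of laws $\Sigma$ they associate a Cantor algebra $U_r(\Sigma)$ and a group $G_r(\Sigma)$, with subgroups $T_r(\Sigma)$ and $F_r(\Sigma)$ if $\Sigma$ is order preserving. Their standing assumption is that the algebra is \emph{bounded}: any two expansions of a basis have a least upper bound.

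The groups $G_r(\Sigma)$ and $T_r(\Sigma)$ have arbitrarily large finite subgroups, so their classifying spaces for proper actions are never of finite type. The following substitute was introduced in \cite{MN}. A group is of type \emph{quasi-$\UF_\infty$} if, for every $k$, it has a finite type classifying space for the family of subgroups of order at most $k$. By \cite[Proposition 6.10]{MN} this holds if and only if
\begin{itemize}
\item[(a)] each finite group occurs in only finitely many conjugacy classes of subgroups, and
\item[(b)] the centraliser of every finite subgroup is of type $\FFF_\infty$.
\end{itemize}
Replacing $\FFF_\infty$ by $\FP_n$ in (b) gives type \emph{quasi-$\UFP_n$}.

The main result of \cite{MN}, Theorems 7.1 and 7.2, is conditional. It says that for a bounded algebra $T_r(\Sigma)$ is of type quasi-$\UF_\infty$ if and only if certain of the groups $T_l(\Sigma)$ are of type $\FFF_\infty$, and similarly for $\FP_\infty$. The analogue for $G_r(\Sigma)$, \cite[Conjecture 7.5]{MN}, was proved for bounded algebras by Mart\'inez-P\'erez, Matucci and Nucinkis \cite[Theorem 4.9]{MMN}. They also showed that $G_r(\Sigma)$ is of type $\FFF_\infty$ if $\Sigma$ is in addition \emph{complete}, meaning that any two colours commute up to a permutation of leaves \cite[Theorem 3.1]{MMN}. No such conditions are needed:

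\medskip\noindent{\bf Theorem \ref{bounded}.} {\sl Let $\Sigma$ be valid and bounded. Then $G_r(\Sigma)$ is of type quasi-$\UF_\infty$, and so are $T_r(\Sigma)$ and $F_r(\Sigma)$ if $\Sigma$ is order preserving.}

\medskip\noindent Most of this paper concerns the remaining hypothesis, boundedness. We call $\Sigma$ \emph{directed} if any two expansions of a basis have an upper bound, and \emph{finitely bounded} if, moreover, they have only finitely many minimal ones. A subgroup is \emph{elliptic} if it stabilises an admissible basis, see Section \ref{sec:conn}. For bounded algebras all finite subgroups are elliptic.

\medskip\noindent{\bf Theorem \ref{finbounded}.} {\sl Let $\Sigma$ be valid and finitely bounded. Then $G_r(\Sigma)$ is of type $\FFF_\infty$, and so are $T_r(\Sigma)$ and $F_r(\Sigma)$ if $\Sigma$ is order preserving. In each of these groups the elliptic subgroups of a given order form finitely many conjugacy classes, and their centralisers are of type $\FFF_\infty$.}

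\medskip\noindent For the $T$-groups we obtain an exact criterion, which contains the main result of \cite{MN}. Here $d$ is the greatest common divisor of the numbers $n_i-1$, where the $n_i$ are the arities.

\medskip\noindent{\bf Theorem \ref{Tmain}.} {\sl Let $\Sigma$ be valid, order preserving and directed.
\begin{itemize}
\item[i)] $T_r(\Sigma)$ is of type quasi-$\UF_\infty$ if and only if $F_r(\Sigma)$ is torsion-free and $T_l(\Sigma)$ is of type $\FFF_\infty$ for all $1\le l\le d$ with $\gcd(l,d)\mid r$. The same holds for quasi-$\UFP_n$ and $\FP_n$, where $1\le n\le\infty$.
\item[ii)] If $\Sigma$ is finitely bounded, then $T_r(\Sigma)$ is of type quasi-$\UF_\infty$ if and only if $F_r(\Sigma)$ is torsion-free.
\end{itemize}}

\medskip\noindent One might hope that Theorem \ref{bounded} holds for all valid algebras. We show in Theorem \ref{sharp} that it does not. There is a finitely bounded $\Sigma$ for which $G_r(\Sigma)$ and $T_r(\Sigma)$ violate both (a) and (b), so that the equivalences in \cite[Theorem 7.1 and Conjecture 7.5]{MN} fail without boundedness. There is also a directed $\Sigma$ for which the groups are not even of type $\FP_3$.

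Our proof of type $\FFF_\infty$ uses Brown's filtration \cite{brown}. The usual way to control it, going back to \cite{stein, FMWZ}, is to pass first to a subcomplex of elementary expansions. The most general results of this kind known to us are those of Thumann \cite{thumann} for operads, Brothier \cite{brothier1} for forest-skein groups, and Witzel \cite{witzel} and Li \cite{li} for Garside categories. They use either a Garside structure or a finite \emph{spine}, which is essentially the closure of the simple expansions under taking minimal upper bounds. A bounded algebra has a finite spine, so Theorem \ref{bounded} should also be obtainable by combining these methods with \cite{MN, MMN}. A finitely bounded algebra need have neither least upper bounds nor a finite spine (Example \ref{finiteex}). We avoid both by observing that in any fixed dimension only a finite part of the spine matters.

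\medskip\noindent In Section 2 we set up the algebras and their groups. Section 3 contains the connectivity arguments, and Section 4 the results on centralisers and conjugacy classes. Algebras which are not bounded are constructed in Section 5. The main theorems are deduced in Section 6.

\section{Cantor algebras and generalised Thompson groups}

\noindent We work in the setting of \cite[Section 2]{MN}, writing operations and automorphisms on the right. There are finitely many colours $i$, each with an arity $n_i\ge2$. An \emph{algebra} is a set $U$ with maps
$$\alpha_i=(\alpha_i^1,\dots,\alpha_i^{n_i}):U\to U^{n_i},\qquad \lambda_i:U^{n_i}\to U,$$
satisfying a set of laws $\Sigma=\Sigma_1\cup\Sigma_2$. The laws $\Sigma_1$ make $\alpha_i$ and $\lambda_i$ mutually inverse. To describe $\Sigma_2$, consider finite rooted trees with coloured interior vertices, in which a vertex of colour $i$ has $n_i$ ordered children. Each leaf is then a word in the $\alpha_i^j$. For each pair of distinct colours one may make at most one choice of the following kind. Take two trees with these colours at the roots and with all leaves at depth two, take a bijection $\phi$ between their leaves, and impose $u\nu=u\phi(\nu)$ for each leaf $\nu$ of the first tree. If every $\phi$ respects the left to right order, $\Sigma$ is \emph{order preserving}.

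The Cantor algebra $U_r=U_r(\Sigma)$ is the free algebra on $X=(x_1,\dots,x_r)$. The generator of $U_1$ is written $x$. Consider the following moves on tuples of elements of $U_r$:
\begin{itemize}
\item[(1)] replace an entry $u$ by the $n_i$ consecutive entries $u\alpha_i$ (a \emph{simple expansion}), or do the reverse (a \emph{simple contraction});
\item[(2)] rotate the entries cyclically;
\item[(3)] permute the entries.
\end{itemize}
Each move takes free bases to free bases. The laws are \emph{valid} if no tuple obtained from $X$ by these moves has a repeated entry. As the entries of a basis can be sent anywhere by a homomorphism, this just says that some algebra has more than one element. \emph{We assume throughout that $\Sigma$ is valid.}

A tuple is \emph{$G$-admissible} if it arises from $X$ by moves (1)--(3). If $\Sigma$ is order preserving, it is \emph{$T$-admissible} if (1) and (2) suffice, and \emph{$F$-admissible} if (1) suffices. The groups $G_r=G_r(\Sigma)$, $T_r=T_r(\Sigma)$ and $F_r=F_r(\Sigma)$ consist of the automorphisms taking $X$ to an admissible tuple of the corresponding kind. Whenever $T_r$ or $F_r$ is mentioned, $\Sigma$ is understood to be order preserving.

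Let $\Gamma$ be one of the three groups. Moves commute with automorphisms, so $\Gamma$ acts transitively on its admissible tuples of any given length. The lengths which occur are the positive integers congruent to $r$ modulo $d=\gcd\{n_i-1\}$. An admissible tuple of length $m$ identifies $U_m$ with $U_r$, so up to isomorphism $\Gamma$ depends only on $r$ modulo $d$.

Let $\Adm(\Gamma)$ be the collection of sets underlying these tuples. We write $A\le B$, and call $B$ an \emph{expansion} of $A$, if $B$ arises from $A$ by simple expansions. Expansions of members of $\Adm(\Gamma)$ belong to $\Adm(\Gamma)$. Let $\PP$ be the poset of expansions of $\{x\}$ in $U_1$, whose least element we also denote by $x$. It has finitely many elements of each cardinality. For $A\le B$ and $a\in A$ put $B_a=B\cap\langle a\rangle$, where $\langle a\rangle\cong U_1$ is the subalgebra freely generated by $a$.

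\begin{lemma}\label{product}
Let $A\in\Adm(\Gamma)$. Every expansion $B$ of $A$ is the disjoint union of the $B_a$, and $B\mapsto(B_a)_{a\in A}$ is an isomorphism from the poset of expansions of $A$ to $\PP^{A}$. Moreover $a\in B$ if and only if $|B_a|=1$.
\end{lemma}

\begin{proof}
Suppose $u\in\langle a\rangle\cap\langle a'\rangle$ with $a\ne a'$ in $A$. Given two homomorphisms from $U_r$ to an algebra, there is a third which agrees with the first on $a$ and with the second on $a'$. So all of them take the same value on $u$, and by validity $u$ lies in no basis. Hence each simple expansion takes place in exactly one $\langle a\rangle$, which gives the first two claims. If $a\in B$, then no other element of the basis $B$ lies in $\langle a\rangle$. The converse is clear.
\end{proof}

\begin{definition}
We say that $\Sigma$ is \emph{directed} if any two elements of $\PP$ have an upper bound. A directed $\Sigma$ is \emph{finitely bounded} if any two elements of $\PP$ have finitely many minimal upper bounds, and \emph{bounded} if they have exactly one.
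\end{definition}

\noindent Every upper bound lies above a minimal one, so by Lemma \ref{product} the last notion is that of \cite[Definition 2.7]{MN}. Finite boundedness corresponds to finite alignment for categories \cite{spielberg}. It implies, by induction, that the set $\mub(Y)$ of minimal upper bounds is finite for every finite non-empty $Y\subseteq\PP$.

The induced order on a basis is used in \cite{MN} without proof that it is well defined. Since we go beyond bounded algebras, we include a proof.

\begin{lemma}\label{order}
Let $\Sigma$ be directed.
\begin{itemize}
\item[i)] The poset $\Adm(\Gamma)$ is directed.
\item[ii)] Each member of $\Adm(F_r)$ underlies only one $F$-admissible tuple. Each member of $\Adm(T_r)$ underlies only one $T$-admissible tuple, up to rotation.
\end{itemize}
\end{lemma}

\begin{proof}
i) By Lemma \ref{product}, two sets with a common lower bound have a common upper bound. Hence having a common upper bound is a transitive relation. It holds between the two ends of any move, and so between any two members.

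ii) We first show that two trees giving the same $B\in\PP$ list it in the same order. The elements $xw$, with $w$ a word in the $\alpha_i^j$, form a monoid $M$ under $xw\cdot xw'=xww'$. It is left cancellative, because each $b\in M$ generates $\langle b\rangle$ freely. For $B\in\PP$ the right ideals $bM$, $b\in B$, are pairwise disjoint by Lemma \ref{product}, and by directedness their union meets every non-empty right ideal. Let $Z$ be the set of maximal filters of non-empty right ideals of $M$. Each of these contains exactly one of the $bM$. Left multiplication by $b$ maps $Z$ bijectively onto the set of those containing $bM$. Thus $M$ acts on $Z\neq\emptyset$ by injections, and $Z=\bigsqcup_{b\in B}bZ$ for all $B\in\PP$.

Let $W$ be the set of finitely supported functions $f:Z\to\{0,\pm1\}$. For a tree with leaves $w_1,\dots,w_m$, in this order, put $b_k=xw_k$ and consider the formula
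\begin{equation}\label{sign}
(fw_k)(z)=(-1)^{m_k}f(b_kz),\qquad m_k=|\supp f\cap(b_1Z\cup\dots\cup b_{k-1}Z)|.
\end{equation}
For trees with one interior vertex we take \eqref{sign} as the definition of bijections $\alpha_i:W\to W^{n_i}$. It then holds for all trees by induction. Its right hand side depends only on the tuple $(b_1,\dots,b_m)$, so $W$ satisfies the order preserving laws $\Sigma_2$. Hence $W$ is an algebra, and $fw$ depends only on $f$ and $xw$. Now let $b=xw$ and $b'$ be distinct elements of $B$. Let $f$ be $1$ at one point of $bZ$ and at one point of $b'Z$, and $0$ elsewhere. The non-zero value of $fw$ is $-1$ if and only if $b'$ precedes $b$. So the order does not depend on the tree.

It follows that a linear or cyclic order on $A$ induces a well defined one on each expansion of $A$. Call two admissible tuples equivalent if they induce the same linear, respectively cyclic, order on some common upper bound. By i) this is an equivalence relation, and the permitted moves preserve its classes. So all admissible tuples are equivalent. Two with the same underlying set therefore order it in the same way.
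\end{proof}

\noindent Thus, for directed $\Sigma$, the members of $\Adm(F_r)$ are linearly ordered and those of $\Adm(T_r)$ are cyclically ordered, and the groups preserve these orders. If $A\le B$, the order on $B$ comes from that on $A$ by replacing each $a$ with the linearly ordered block $B_a$.

\begin{example}
Here is a bounded $\Sigma$ which is not complete. Take two colours $a,b$ of arity two, with superscripts $0,1$, and the laws $\alpha_a^i\alpha_a^j=\alpha_b^i\alpha_b^j$. The Garside monoid $N=\langle a,b\mid a^2=b^2\rangle$ embeds in a group $\widehat N$ and has least common right multiples $g\vee h=g(g\backslash h)$, see \cite{DP}. Let $\Can=\{0,1\}^\N$. The maps $\Can\to\Can\times\widehat N$ form an algebra under $(u\alpha_t^i)(p)=u(ip)t$, where $t\in\{a,b\}$ acts on the second coordinate. Hence $\Sigma$ is valid, and the descendants of $x$ correspond to the pairs $(w,g)$ of a binary word and an element of $N$ of the same length.

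An element $B\in\PP$ is determined by the function $k_B:\Can\to N$ with $k_B(wp)=g$ for $(w,g)\in B$. Using $a\backslash bg=a(b\backslash g)$ and $b\backslash ag=b(a\backslash g)$, induction on $|C|$ shows that $p\mapsto t\backslash k_C(ip)$ is again of the form $k_{C'}$. Iterating this along each element of $B$ gives $E\ge B$ with $k_E=k_B\vee k_C$. By symmetry $E\ge C$. If also $E'\ge B,C$, then $k_E\vee k_{E'}=k_{E'}$, and so $E'\ge E$.
\end{example}

\section{Connectivity of the fixed point posets}\label{sec:conn}

\noindent Topological terms applied to a poset refer to its geometric realisation. We use three standard facts. Order preserving maps $f\le g$ are homotopic \cite[1.3]{quillen}. An order preserving map $p:R\to R'$ is a homotopy equivalence if all the posets $\{y\in R\mid p(y)\le y'\}$ are contractible \cite[1.6]{quillen}. Finally, if $y_i<z_i$ for $1\le i\le k$, then the open interval between the two extremes of $\prod_i[y_i,z_i]$ is homeomorphic to the join
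\begin{equation}\label{join}
S^{k-2}*(y_1,z_1)*\dots*(y_k,z_k),
\end{equation}
see \cite[Theorem 5.1]{walker}.

The next lemma takes the place of the complex of elementary expansions. The sets $\mathcal S_k$ in its proof are the finite stages of Thumann's spine.

\begin{lemma}\label{interval}
Let $\Sigma$ be finitely bounded and $n\ge0$. For all but finitely many $B\in\PP$, the open interval $(x,B)$ is $n$-connected.
\end{lemma}

\begin{proof}
Let $\mathcal S_0$ be the set of simple expansions of $x$. Let $\mathcal S_{k+1}$ be the union of the sets $\mub(Y)$ over all non-empty $Y\subseteq\mathcal S_k$. These sets are finite and $\mathcal S_k\subseteq\mathcal S_{k+1}$. Suppose $B>x$ and $B\notin\mathcal S_{n+1}$, and put $J=(x,B)$. Then $J\cap\mathcal S_0\neq\emptyset$.

Let $\Delta$ be the poset of non-empty chains in $J$ with at most $n+1$ elements. It is the barycentric subdivision of the $n$-skeleton of $J$, and $\max:\Delta\to J$ is homotopic to the inclusion of that skeleton. We define an order preserving map $f:\Delta\to J$ with
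$$f(\sigma)\le\max\sigma\quad\text{and}\quad f(\sigma)\in\mathcal S_{|\sigma|-1}$$
by induction on $|\sigma|$. If $|\sigma|=1$, take any element of $\mathcal S_0$ below $\max\sigma$. Otherwise $\max\sigma$ is an upper bound of $\{f(\tau)\mid\emptyset\ne\tau\subsetneq\sigma\}$, and we take a minimal upper bound of this set below $\max\sigma$.

Now choose $C\in\mub(J\cap\mathcal S_n)$ with $C\le B$. Since $C\in\mathcal S_{n+1}$, we have $C\neq B$, and so $C\in J$. The inequalities $\max\sigma\ge f(\sigma)\le C$ show that the inclusion of the $n$-skeleton in $J$ is null-homotopic.
\end{proof}

Let $\Gamma$ be $G_r$, $T_r$ or $F_r$, and write $\Adm=\Adm(\Gamma)$. A subgroup $Q\le\Gamma$ is \emph{elliptic} if the fixed point poset $\Adm^Q$ is non-empty. Such a subgroup acts faithfully on a finite basis, so it is finite. For $A\in\Adm^Q$ let the \emph{height} $\|A\|$ be the number of $Q$-orbits in $A$. If $\Sigma$ is directed, Lemma \ref{order} shows that an elliptic subgroup of $F_r$ is trivial, and that an elliptic subgroup of $T_r$ is generated by the rotation of $A$ through $\|A\|$ steps.

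The following lemma is modelled on the analysis of $\Adm^Q$ in \cite[Sections 3 and 4]{MN}, but does not use least upper bounds.

\begin{lemma}\label{fixed}
Let $\Sigma$ be directed and let $Q\le\Gamma$ be elliptic.
\begin{itemize}
\item[i)] Let $a_1,\dots,a_l$ represent the $Q$-orbits in $A\in\Adm^Q$. Then $B\mapsto(B_{a_1},\dots,B_{a_l})$ is an isomorphism $\Adm^Q_{\ge A}\to\PP^l$, and $\|B\|=\sum_i|B_{a_i}|$.
\item[ii)] $\Adm^Q$ is directed, and hence contractible.
\item[iii)] $C_\Gamma(Q)$ has finitely many orbits on the elements of $\Adm^Q$ of a given height.
\item[iv)] If $B\in\Adm^Q$ and $\|B\|\ge mn_12^{|Q|}$, there are $C_1,\dots,C_m<B$ in $\Adm^Q$ such that the sets $B\setminus C_j$ are pairwise disjoint.
\end{itemize}
\end{lemma}

\begin{proof}
i) An expansion $B$ of $A$ is invariant if and only if $B_{aq}=B_aq$ for all $a\in A$ and $q\in Q$. The stabiliser of $a_i$ fixes $\langle a_i\rangle$ pointwise. So the $B_{a_i}$ can be chosen freely, and their union meets each $Q$-orbit of $B$ once.

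ii) Let $E\in\Adm$ be an upper bound of $A,A'\in\Adm^Q$. For each $i$ choose an upper bound of the finitely many expansions $E_{a_iq}q^{-1}$, $q\in Q$, of $\{a_i\}$. By i) these choices define an element of $\Adm^Q$, which lies above $E$.

iii) A given height allows finitely many cardinalities $m$. Listing a set $A\in\Adm^Q$ of cardinality $m$ as an admissible tuple gives one of the finitely many homomorphisms $Q\to\operatorname{Sym}(m)$. If two tuples give the same homomorphism, the element of $\Gamma$ taking one to the other centralises $Q$.

iv) There are $mn_1$ elements of $B$ which lie in distinct orbits and have the same stabiliser. If $\Gamma=G_r$, this follows from the pigeonhole principle. In the other two cases any $mn_1$ consecutive elements will do. Divide them into $m$ tuples of length $n_1$, consecutive in the ordered cases. Two $Q$-translates of such a tuple are equal or disjoint. Let $C_j$ be obtained from $B$ by contracting all translates of the $j$-th tuple with $\lambda_1$.
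\end{proof}

\noindent The second half of the next proof rests on the familiar principle, as in \cite[Lemma 4.20]{brown}, that a small contraction is disjoint from one of many given contractions.

\begin{proposition}\label{link}
Let $\Sigma$ be finitely bounded, let $Q\le\Gamma$ be elliptic and let $n\ge0$. If $B\in\Adm^Q$ has sufficiently large height, then $L=\{A\in\Adm^Q\mid A<B\}$ is $n$-connected.
\end{proposition}

\begin{proof}
By Lemma \ref{interval} there is an $N\geq1$ such that $(x,Y)$ is $n$-connected for all $Y\in\PP$ with $|Y|>N$. Put $D=(n+2)N$ and $m=2D+1$, and suppose $\|B\|\ge mn_12^{|Q|}$. Choose $C_1,\dots,C_m\in L$ as in Lemma \ref{fixed} iv), and let
$$L'=\{A\in L\mid \|B\|-\|A\|\le D\}.$$
We show that the inclusion $L'\to L$ is both $n$-connected and null-homotopic. As $L\ne\emptyset$, this proves the proposition.

Let $A\in L\setminus L'$. By Lemma \ref{fixed} i), the interval $[A,B]$ in $\Adm^Q$ is a product of $k$ intervals $[x,Y_i]$ with $Y_i>x$ and $\sum_i(|Y_i|-1)>D$. So either $k\ge n+3$ or some $|Y_i|>N$. In both cases the join \eqref{join} has an $n$-connected factor, and hence $(A,B)$ is $n$-connected. Build $L$ from $L'$ by adding the missing elements in order of decreasing height. Each new element $A$ is attached as a cone over $(A,B)$. Therefore $L'\to L$ is $n$-connected.

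For $A\in L$ put $\supp A=B\setminus A$. This is the union of the blocks $B_a$ with more than one element. It is $Q$-invariant, and $A\le A'$ implies $\supp A'\subseteq\supp A$. If $A,C\in L$ have disjoint supports, we can contract the blocks of both in $B$. In the ordered cases the blocks consist of consecutive elements, so this is done by permitted moves. We obtain an element
$$A\wedge C=(A\setminus B)\cup(C\setminus B)\cup(A\cap B\cap C)$$
of $L$. It lies below $A$ and $C$, and is order preserving in each of them. In particular, for each non-empty $J\subseteq\{1,\dots,m\}$ we have an element $C_J=\bigwedge_{j\in J}C_j$ of $L$.

Since $t\le2(t-1)$ for $t\ge2$, Lemma \ref{fixed} i) shows that the support of any $A\in L'$ contains at most $2D$ orbits. So the set
$$I(A)=\{j\mid\supp C_j\cap\supp A=\emptyset\}$$
is non-empty. Let $R$ be the set of pairs $(A,J)$ with $A\in L'$ and $\emptyset\ne J\subseteq I(A)$, where $(A,J)\le(A',J')$ if $A\le A'$ and $J\supseteq J'$. Let $p:R\to L'$ be the projection. For $A_0\in L'$, the poset of pairs $(A,J)$ with $A\le A_0$ is contractible, by the inequalities
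$$(A,J)\le(A_0,J)\ge(A_0,I(A_0)).$$
Hence $p$ is a homotopy equivalence. On the other hand, the inequalities
$$A\ge A\wedge C_J\le C_J\ge C_{\{1,\dots,m\}}$$
between order preserving maps $R\to L$ show that the composite $R\to L'\to L$ is null-homotopic. So $L'\to L$ is null-homotopic.
\end{proof}

\section{Centralisers and conjugacy classes of finite subgroups}

\noindent We keep the notation $\Gamma$ and $\Adm$ of the previous section.

\begin{proposition}\label{conj}
If $\Sigma$ is directed, then $\Gamma$ has finitely many conjugacy classes of elliptic subgroups of each order $k$.
\end{proposition}

\begin{proof}
Let $Q$ be such a subgroup and let $A\in\Adm^Q$ have least height. Lemma \ref{fixed} iv) with $m=1$ gives $|A|\le k\|A\|<kn_12^k$. The members of $\Adm$ of this size form finitely many $\Gamma$-orbits, and each has a finite stabiliser.
\end{proof}

\begin{proposition}\label{cent}
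If $\Sigma$ is finitely bounded and $Q\le\Gamma$ is elliptic, then $C_\Gamma(Q)$ is of type $\FFF_\infty$.
\end{proposition}

\begin{proof}
We use Brown's criterion \cite[Corollary 3.3]{brown}. It states that a group is of type $\FFF_\infty$ if it acts with finite stabilisers on a contractible complex, which is filtered by cocompact subcomplexes $Y_h$ such that the connectivity of $(Y_h,Y_{h-1})$ tends to infinity.

The group $C_\Gamma(Q)$ acts on the contractible poset $\Adm^Q$ with finite stabilisers. Let $Y_h$ be spanned by the elements of height at most $h$. It has finitely many orbits of vertices by Lemma \ref{fixed} iii), and only finitely many of its vertices lie above a given one. So it is cocompact. Finally, $Y_h$ is obtained from $Y_{h-1}$ by coning off the posets $\Adm^Q_{<B}$ with $\|B\|=h$, and Proposition \ref{link} applies.
\end{proof}

For the $T$-groups, non-elliptic finite subgroups have a single source, and they always violate condition (a) of the introduction.

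\begin{theorem}\label{torsion}
Let $\Sigma$ be order preserving and directed. The following are equivalent:
\begin{itemize}
\item[i)] $F_r$ is torsion-free.
\item[ii)] Every finite subgroup of $T_r$ is elliptic.
\item[iii)] $T_r$ has finitely many conjugacy classes of subgroups of each finite order.
\end{itemize}
\end{theorem}

\begin{proof}
Fixing an additional generator embeds $F_l$ in $F_{l+1}$, and $F_{l+d}\cong F_l$. So the groups $F_l$ all embed in one another, and i) does not depend on $r$.

i) $\Rightarrow$ ii). For $A\le B$ in $\Adm=\Adm(T_r)$, embed $A$ in $B$ by sending $a$ to the first element of $B_a$. The direct limit over $\Adm$ is a cyclically ordered set, on which $T_r$ acts preserving the order. We call its elements \emph{cut points}, and those represented in $A$ the cut points of $A$.

Suppose $g\in T_r$ fixes a cut point $p$ of $A$. List $A$ and $Ag$ starting from $p$. These two tuples induce the same linear order on a common upper bound, so they are related by moves of type (1). If we use the first tuple to identify $U_r$ with $U_{|A|}$, this says that $g\in F_{|A|}$. Hence the stabiliser of $p$ is torsion-free.

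A finite subgroup $Q$ of order $w$ therefore acts freely on the cut points. Let $p_0,\dots,p_{w-1}$ be an orbit, in cyclic order. Then $Q=\langle q\rangle$ with $p_kq=p_{k+1}$, indices being taken modulo $w$. Any $Y\in\Adm$ having these among its cut points splits into consecutive blocks $Y^0,\dots,Y^{w-1}$, where $Y^k$ begins at $p_k$. Choose one such set $A$, and an upper bound $B$ of all the $Aq^k$. Then $B^k$ is obtained by moves of type (1) from $(Aq^k)^k=A^0q^k$. So the concatenation of $A^0,A^0q,\dots,A^0q^{w-1}$ is $T$-admissible. Its underlying set is $Q$-invariant.

ii) $\Rightarrow$ iii). This is Proposition \ref{conj}.

iii) $\Rightarrow$ i). Suppose i) fails, so that $F_1$ has an element $g$ of prime order $p$. For $u,v\in T_r$ let $\nu(u,v)\in\N\cup\{\infty\}$ be the least cardinality of a set $B\in\Adm$ each of whose elements is fixed by $u$ or by $v$. This number is invariant under simultaneous conjugation.

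Given $k\geq 1$, choose an $F$-admissible tuple $A=(a_1,\dots,a_m)$ with $m\ge2k$. Let $u$ act as $g$ on $\langle a_1\rangle,\langle a_3\rangle,\dots,\langle a_{2k-1}\rangle$ and fix the other $a_i$. Let $v$ act as $g$ on $\langle a_2\rangle,\langle a_4\rangle,\dots,\langle a_{2k}\rangle$ and fix the other $a_i$. Then $u,v\in F_r$ generate a copy of $(\Z/p)^2$, and $\nu(u,v)\le m$.

We claim that $\nu(u,v)\ge2k$. Let $B$ be as in the definition of $\nu$, and let $C\ge A,B$. Since $C_{a_i}$ generates $\langle a_i\rangle$, for $i\le 2k$ it contains an element $c_i$ which is moved by $u$ if $i$ is odd and by $v$ if $i$ is even. Each block $C_b$, $b\in B$, is an arc in the cyclic order of $C$, and is fixed pointwise by $u$ or by $v$. If it contained two of the $c_i$, it would contain $c_t$ and $c_{t+1}$ for some $t$ modulo $2k$, which is impossible. So $|B|\ge2k$.

Thus there are infinitely many conjugacy classes of pairs generating a copy of $(\Z/p)^2$. Each such subgroup has finitely many generating pairs, so iii) fails.
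\end{proof}

\noindent The next result is due to Matucci for $T$ \cite[Theorem 7.1.5]{matucci}, and is contained in \cite[Theorem 4.8]{MN} for bounded algebras.

\begin{proposition}\label{extension}
Let $\Sigma$ be order preserving and directed. Let $Q\le T_r$ be elliptic, let $A\in\Adm(T_r)^Q$ and put $l=\|A\|$. Then there is a central extension
$$Q\rightarrowtail C_{T_r}(Q)\twoheadrightarrow T_l.$$
The integers $l\ge1$ which arise in this way are those with $\gcd(l,d)\mid r$.
\end{proposition}

\begin{proof}
Write $\Adm=\Adm(T_r)$ and $w=|Q|$. List $A$ cyclically as $a_1,\dots,a_{lw}$, so that $Q$ is generated by the rotation $a_i\mapsto a_{i+l}$. Let $\pi:U_r\to U_l$ send $a_i$ to $x_j$, where $j\equiv i$ modulo $l$. Every $Q$-invariant homomorphism on $U_r$ factors uniquely through $\pi$. So each $g\in C_{T_r}(Q)$ induces an automorphism $\bar g$ of $U_l$, and $g\mapsto\bar g$ is a homomorphism whose kernel contains $Q$.

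By Lemma \ref{fixed} i), $B\mapsto B\pi$ is a bijection from $\Adm^Q_{\ge A}$ to the set of expansions of $\{x_1,\dots,x_l\}$. The map $\pi:B\to B\pi$ is the quotient by $Q$, and commutes with taking cyclic successors. Given $g$, choose $B\in\Adm^Q$ above $A$ and $Ag^{-1}$. Then $\bar g$ maps $B\pi$ to $Bg\pi$ preserving successors, so $\bar g\in T_l$. If $\bar g=1$, then $Bg=B$ and $g$ is a rotation of $B$ preserving each $Q$-orbit, so $g\in Q$.

Conversely, by directedness any element of $T_l$ is given by a successor preserving bijection $B\pi\to B'\pi$ with $B,B'\in\Adm^Q_{\ge A}$. It lifts to a successor preserving bijection $B\to B'$. The lift defines an element of $T_r$, which centralises $Q$ because the generator of $Q$ rotates both $B$ and $B'$ through $|B\pi|$ steps.

Finally, $lw\equiv r$ modulo $d$, so $\gcd(l,d)\mid r$. If this divisibility holds, the congruence has a solution $w\ge1$, and we may rotate an admissible tuple of length $lw$ through $l$ steps.
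\end{proof}

\section{Cantor algebras which are not bounded}

\noindent Our examples are Thompson groups with labelled leaves, in the sense of Tanushevski \cite{tanushevski} and Witzel and Zaremsky \cite{WZ}. Brothier \cite{brothier2} obtained wreath products of this kind from coloured forests, using homogeneously presented monoids. Here we have to realise such groups with the restricted form of laws allowed in $\Sigma_2$.

Let $\Can=\{0,1\}^\N$, let $K$ be a group and let $K^\Can$ be the group of all maps $\Can\to K$, with identity $e$. For $f\in K^\Can$ and a binary word $w$ put $f_w(p)=f(wp)$. Let $S\subseteq K^\Can$ be a finite set such that
\begin{itemize}
\item $e\in S=S^{-1}$, and $h_0,h_1\in S$ for all $h\in S$;
\item $H=\langle S\rangle$ is presented by the generators $S$ and those relations $gh=k$, with $g,h,k\in S$, which hold in $H$.
\end{itemize}
Let $\widetilde H$ be the group of all $f\in K^\Can$ such that $f_w\in H$ for all sufficiently long $w$. It is invariant under the usual action of Thompson's groups $F\le T\le V$ on $\Can$.

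For each $g\in S$ take two colours $g$ and $g'$ of arity two, with superscripts $0,1$. Thus $d=1$. Write $\alpha^i=\alpha_e^i$, and $\alpha^w=\alpha^{i_1}\cdots\alpha^{i_n}$ for $w=i_1\cdots i_n$. Whenever $gh=k$ with $g,h,k\in S$, impose the laws
\begin{equation}\label{laws}
u\alpha_{k'}^i\alpha^j=u\alpha_g^i\alpha_{h_i}^j\qquad(i,j\in\{0,1\}).
\end{equation}
The pair of root colours $\{g,k'\}$ determines $h$. So these laws have the required form, and they are order preserving. We denote the resulting set of laws by $\Sigma(S)$.

\begin{proposition}\label{labelled}
$\Sigma(S)$ is valid, and for all $r$ its groups are
$$G_r\cong\widetilde H\rtimes V,\qquad T_r\cong\widetilde H\rtimes T,\qquad F_r\cong\widetilde H\rtimes F.$$
\end{proposition}

\begin{proof}
In any algebra put $ug=u\alpha_g\lambda_e$ for $g\in S$, so that $(ug)\alpha^i=u\alpha_g^i$. The case $h=e$ of \eqref{laws} gives $\alpha_{k'}=\alpha_k$. The laws then read $(uk)\alpha^i=((ug)\alpha^i)h_i$. The case $g=e$ is
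\begin{equation}\label{action}
(uh)\alpha^i=(u\alpha^i)h_i,
\end{equation}
and given this, the general case is equivalent to $uk=(ug)h$. So an algebra is the same as a set $U$ with a bijection $(\alpha^0,\alpha^1):U\to U^2$ and an action of $H$ satisfying \eqref{action}.

An example is the set $W$ of all maps $\Can\to\Can\times K$, with $(u\alpha^i)(p)=u(ip)$ and $(uh)(p)=u(p)h(p)$, where $K$ multiplies the second coordinate. Hence $\Sigma(S)$ is valid. Map $U_1$ to $W$ by sending $x$ to $p\mapsto(p,1)$. The element $x\alpha^vh$ goes to $p\mapsto(vp,h(p))$, which determines $v$ and $h$. For every $u\in U_1$, the elements $u\alpha^w$ have this form for all sufficiently long $w$, since the $u$ with this property form a subalgebra containing $x$. So $U_1$ embeds in $W$.

Call a tuple \emph{standard} if it has the form $(x\alpha^{v_1}h^{(1)},\dots,x\alpha^{v_m}h^{(m)})$, where the \emph{labels} $h^{(i)}$ lie in $H$ and $v_1,\dots,v_m$ are the leaves of a binary tree. The leaves are to be listed in linear order for $F$, in cyclic order for $T$ and in any order for $G$. Multiplying an entry by $g\in S$ is an expansion followed by a contraction, so standard tuples are admissible. Conversely, consider the tuples which become standard after expansions of colour $e$. By \eqref{action} this class is closed under moves of colour $e$ and under multiplying an entry by an element of $H$. It is also closed under the permitted permutations, and hence under all permitted moves. So it consists of exactly the admissible tuples.

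It follows that $(u)$ is $G$-admissible if and only if $u(p)=(\gamma p,f(p))$ with $\gamma\in V$ and $f\in\widetilde H$. The corresponding automorphism acts on $U_1\subseteq W$ by composition with the permutation
\begin{equation}\label{perm}
(p,k)\mapsto(\gamma p,f(p)k)
\end{equation}
of $\Can\times K$. These permutations form the group $\widetilde H\rtimes V$. The same argument applies to $T$ and $F$, and $r$ is irrelevant as $d=1$.
\end{proof}

\begin{lemma}\label{finiteH}
If $S=H$, then $\Sigma(S)$ is finitely bounded.
\end{lemma}

\begin{proof}
By \eqref{action} each $B\in\PP$ is standard, so it is given by a binary tree $t(B)$ with labelled leaves. Since $S=H$, the sets $\{u\}$ and $\{uh\}$ have the same simple expansions, and hence the same proper expansions. Therefore $B\le E$ in $\PP$ if and only if $t(B)\subseteq t(E)$ and the labels agree on common leaves.

Let $t(B)$ and $t(C)$ have depth at most $m$. The full tree of depth $m+1$ with trivial labels is an upper bound of $B$ and $C$. Let $E$ be any upper bound. In a sequence of simple expansions from $x$ to $E$, omit those performed at depth greater than $m$. This gives $E'\le E$ of depth at most $m+1$, which has the same vertices and labelled leaves as $E$ up to depth $m$. So $E'\geq B,C$. Hence minimal upper bounds have depth at most $m+1$, and there are finitely many.
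\end{proof}

\begin{example}\label{finiteex}
Let $K=\Z/2$ and $\Lambda=\{0^n10^\infty\mid n\ge0\}$. Let $\delta$ and $\chi$ be the indicator functions of $\{0^\infty\}$ and $\Lambda$. Then
$$\delta_0=\delta,\quad\delta_1=e,\quad\chi_0=\chi,\quad\chi_1=\delta,$$
so we may take $S=H=\langle\delta,\chi\rangle\cong(\Z/2)^2$. By Lemma \ref{finiteH}, $\Sigma(S)$ is finitely bounded.

It is not bounded, and its spine is infinite. Indeed, let $B_n\in\PP$ be obtained from $x$ by expanding the first element $n$ times with colour $e$, and let $B_n'$ be obtained by using colour $\delta$ at the last step instead. Then $B_{n+1}$ and $B_{n+1}'$ are distinct minimal upper bounds of $B_n$ and $B_n'$.

Let $\Gamma=\widetilde H\rtimes\Gamma_0$, where $\Gamma_0$ is $F$, $T$ or $V$. The abelian group $\widetilde H$ contains the indicator function of every finite set of eventually zero sequences. Conjugation in $\Gamma$ preserves the size of the support. So $\Gamma$ has infinitely many conjugacy classes of involutions.

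The centraliser of $\chi$ maps onto the stabiliser $P$ of $\Lambda$ in $\Gamma_0$. An element $\gamma\in P$ fixes the only accumulation point $0^\infty$ of $\Lambda$, so there are $a,b$ with $\gamma(0^ap)=0^bp$ for all $p$. It maps the $a$ points of $\Lambda\setminus0^a\Can$ onto the $b$ points of $\Lambda\setminus0^b\Can$, and so $a=b$. Hence $P$ is the ascending union of its subgroups $P_a$ which fix $0^a\Can$ pointwise. Each $P_a$ is proper, because $P$ contains the elements of $F$ supported in $0^a11\Can$. Thus $C_\Gamma(\chi)$ is not finitely generated.
\end{example}

\begin{example}\label{wreath}
Let $K$ be any finitely presented group, and let $H\cong K$ consist of the maps supported on $\{0^\infty\}$. Then $h_0=h$ and $h_1=e$ for $h\in H$, and a presentation of $K$ with relators of length at most three provides a set $S$ as required. The group $\widetilde H$ is a direct sum of copies of $K$, indexed by the eventually zero sequences. So the three groups are permutational wreath products.

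We check that $\Sigma(S)$ is directed. Any two elements of $\PP$ have standard expansions with the same tree, so it suffices to find a common expansion of $\{u\}$ and $\{uh\}$. Write $h=g^{(1)}\cdots g^{(n)}$ with $g^{(i)}\in S$. Starting from $u$, expand the first element $n$ times, using the colours $g^{(1)},\dots,g^{(n)}$ in turn. Starting from $uh$, do the same with colour $e$ throughout. Both give
$$\{u\alpha^{0^n}h\}\cup\{u\alpha^{0^k1}\mid0\le k<n\}.$$

Let $\Gamma$ be one of the three groups, and suppose it is of type $\FP_n$ with $n\ge2$. We show that $K$ is too, by a quasi-retraction argument like that of \cite{SWZ}. Send the permutation \eqref{perm} to $f(0^\infty)\in K$. Composing on the left with the permutation given by $(\gamma',f')$ multiplies this value on the left by one of the finitely many values of $f'$. So the map $\Gamma\to K$ is Lipschitz for the right invariant word metrics, and it is the identity on $H\cong K$. Thus $K$ is a quasi-retract of $\Gamma$. Type $\FP_n$ passes to quasi-retracts by Alonso's theorem \cite{alonso}.
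\end{example}

\section{Bredon finiteness properties of the generalised Thompson groups}

\begin{theorem}\label{finbounded}
Let $\Sigma$ be valid and finitely bounded. Then $G_r(\Sigma)$ is of type $\FFF_\infty$, and so are $T_r(\Sigma)$ and $F_r(\Sigma)$ if $\Sigma$ is order preserving. In each of these groups the elliptic subgroups of a given order form finitely many conjugacy classes, and their centralisers are of type $\FFF_\infty$.
\end{theorem}

\begin{proof}
The second statement is Propositions \ref{conj} and \ref{cent}. The first is the case of the trivial subgroup.
\end{proof}

\begin{theorem}\label{bounded}
Let $\Sigma$ be valid and bounded. Then $G_r(\Sigma)$ is of type quasi-$\UF_\infty$, and so are $T_r(\Sigma)$ and $F_r(\Sigma)$ if $\Sigma$ is order preserving.
\end{theorem}

\begin{proof}
Let $\Gamma$ be one of these groups. By Theorem \ref{finbounded} it suffices to show that every finite $Q\le\Gamma$ is elliptic, which we do as in \cite[Lemma 3.2]{MN}. Choose $Y\in\Adm(\Gamma)$ above all $Xq^{-1}$, $q\in Q$. The sets $Yq$ are then expansions of $X$, so they have a least upper bound. Since $Q$ permutes these sets, it fixes that bound.
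\end{proof}

\begin{theorem}\label{Tmain}
Let $\Sigma$ be valid, order preserving and directed.
\begin{itemize}
\item[i)] $T_r(\Sigma)$ is of type quasi-$\UF_\infty$ if and only if $F_r(\Sigma)$ is torsion-free and $T_l(\Sigma)$ is of type $\FFF_\infty$ for all $1\le l\le d$ with $\gcd(l,d)\mid r$. The same holds for quasi-$\UFP_n$ and $\FP_n$, where $1\le n\le\infty$.
\item[ii)] If $\Sigma$ is finitely bounded, then $T_r(\Sigma)$ is of type quasi-$\UF_\infty$ if and only if $F_r(\Sigma)$ is torsion-free.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{torsion}, condition (a) of the introduction holds if and only if $F_r$ is torsion-free, and in that case all finite subgroups are elliptic. By Proposition \ref{extension}, their centralisers are then extensions of finite groups by the groups $T_l$ with $\gcd(l,d)\mid r$, and all these $T_l$ occur. Such an extension is of type $\FFF_\infty$, or $\FP_n$, exactly when $T_l$ is. As $T_l$ depends only on $l$ modulo $d$, this proves i). Part ii) follows from i) and Theorem \ref{finbounded}.
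\end{proof}

\begin{theorem}\label{sharp}
There are valid, order preserving sets of laws $\Sigma$ and $\Sigma'$ with the following properties, for all $r\ge1$.
\begin{itemize}
\item[i)] $\Sigma$ is finitely bounded, so that $G_r(\Sigma)$, $T_r(\Sigma)$ and $F_r(\Sigma)$ are of type $\FFF_\infty$. However, each of them has infinitely many conjugacy classes of involutions, and an involution whose centraliser is not finitely generated.
\item[ii)] $\Sigma'$ is directed and $F_r(\Sigma')$ is torsion-free, but none of $G_r(\Sigma')$, $T_r(\Sigma')$ and $F_r(\Sigma')$ is of type $\FP_3$.
\end{itemize}
\end{theorem}

\begin{proof}
For i) take Example \ref{finiteex}. For ii) take Example \ref{wreath}, with $K$ Stallings' group \cite{stallings}. This is a finitely presented subgroup of a direct product of three free groups, and it is not of type $\FP_3$. Since $K$ and $F$ are torsion-free, so is $\widetilde H\rtimes F$.
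\end{proof}

\begin{remark}
Thus ``bounded'' cannot be weakened to ``finitely bounded'' in Theorem \ref{bounded}, nor ``finitely bounded'' to ``directed'' in Theorem \ref{finbounded}. Neither of the two conditions in Theorem \ref{Tmain} i) implies the other. Part i) of Theorem \ref{sharp} also shows that \cite[Conjecture 7.5]{MN} is false for general valid algebras. This is consistent with \cite{MN, MMN}, where boundedness is a standing assumption.
\end{remark}

\begin{remark}
We do not have an analogue of Theorem \ref{Tmain} for $G_r(\Sigma)$, and we have not treated algebras which are not directed. When $d>1$ and $\Sigma$ is directed but not finitely bounded, we do not know whether it suffices to check $l\equiv r$ modulo $d$ in Theorem \ref{Tmain} i).
\end{remark}

\begin{thebibliography}{99}

\bibitem{alonso} J.~M. Alonso, \emph{Finiteness conditions on groups and quasi-isometries}, J. Pure Appl. Algebra 95 (1994), 121--129.

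\bibitem{brin} M.~G. Brin, \emph{Higher dimensional Thompson groups}, Geom. Dedicata 108 (2004), 163--192.

\bibitem{brothier1} A. Brothier, \emph{Forest-skein groups I: between Vaughan Jones' subfactors and Richard Thompson's groups}, arXiv:2207.03100.

\bibitem{brothier2} A. Brothier, \emph{Forest-skein groups II: construction from homogeneously presented monoids}, arXiv:2212.01993.

\bibitem{brown} K.~S. Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra 44 (1987), 45--75.

\bibitem{DP} P. Dehornoy and L. Paris, \emph{Gaussian groups and Garside groups, two generalisations of Artin groups}, Proc. London Math. Soc. 79 (1999), 569--604.

\bibitem{FMWZ} M.~G. Fluch, M. Marschler, S. Witzel and M.~C.~B. Zaremsky, \emph{The Brin--Thompson groups $sV$ are of type $\FFF_\infty$}, Pacific J. Math. 266 (2013), 283--295.

\bibitem{higman} G. Higman, \emph{Finitely presented infinite simple groups}, Notes on Pure Mathematics 8, Australian National University, 1974.

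\bibitem{li} X. Li, \emph{Left regular representations of Garside categories II. Finiteness properties of topological full groups}, arXiv:2110.04505.

\bibitem{MMN} C. Mart\'inez-P\'erez, F. Matucci and B.~E.~A. Nucinkis, \emph{Cohomological finiteness conditions and centralisers in generalisations of Thompson's group $V$}, Forum Math. 28 (2016), 909--921; arXiv:1309.7858.

\bibitem{MN} C. Mart\'inez-P\'erez and B.~E.~A. Nucinkis, \emph{Bredon cohomological finiteness conditions for generalisations of Thompson groups}, Groups Geom. Dyn. 7 (2013), 931--959; arXiv:1105.0189.

\bibitem{matucci} F. Matucci, \emph{Algorithms and classification in groups of piecewise-linear homeomorphisms}, Ph.D. thesis, Cornell University, 2008.

\bibitem{quillen} D. Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. 28 (1978), 101--128.

\bibitem{SWZ} R. Skipper, S. Witzel and M.~C.~B. Zaremsky, \emph{Simple groups separated by finiteness properties}, Invent. Math. 215 (2019), 713--740.

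\bibitem{spielberg} J. Spielberg, \emph{Groupoids and $C^*$-algebras for left cancellative small categories}, Indiana Univ. Math. J. 69 (2020), 1579--1626.

\bibitem{stallings} J. Stallings, \emph{A finitely presented group whose 3-dimensional integral homology is not finitely generated}, Amer. J. Math. 85 (1963), 541--543.

\bibitem{stein} M. Stein, \emph{Groups of piecewise linear homeomorphisms}, Trans. Amer. Math. Soc. 332 (1992), 477--514.

\bibitem{tanushevski} S. Tanushevski, \emph{A new class of generalized Thompson's groups and their normal subgroups}, Comm. Algebra 44 (2016), 4378--4410.

\bibitem{thumann} W. Thumann, \emph{Operad groups and their finiteness properties}, Adv. Math. 307 (2017), 417--487.

\bibitem{walker} J.~W. Walker, \emph{Canonical homeomorphisms of posets}, European J. Combin. 9 (1988), 97--107.

\bibitem{witzel} S. Witzel, \emph{Classifying spaces from Ore categories with Garside families}, Algebr. Geom. Topol. 19 (2019), 1477--1524.

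\bibitem{WZ} S. Witzel and M.~C.~B. Zaremsky, \emph{Thompson groups for systems of groups, and their finiteness properties}, Groups Geom. Dyn. 12 (2018), 289--358.

\end{thebibliography}

\end{document}
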